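\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Norms of Hankel Forms on Segal--Bargmann Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson, Peetre, and Rochberg proved in 1987 that the Schatten $p$-norm of a
Hankel form on the Segal--Bargmann space over $\C^n$ is equivalent to the
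Gaussian $L^p$-norm of its symbol, and that the two norms coincide for $p=2$
and $p=4$. We prove that, for every $0<p\le\infty$, their ratio lies between
$1$ and $(2/p^{2/p})^n$, for scalar and operator-valued symbols alike. Both
constants are sharp for matrix symbols in every dimension. For scalar symbols
the constant $1$ is sharp, and for $4\le p<\infty$ the other constant is sharp
up to a factor independent of $n$. We also show that the sharp $L^q$ bound of
Gryc and Kemp for the Bargmann projection, and their dimension-independent
duality estimate, factor through the Schatten class $S^q$ when $q\ge4$.
\end{abstract}

\maketitle

\section{Introduction and Background}

Write $\lambda$ for Lebesgue measure on $\C^n$, and for $\alpha>0$ put
\[
\gamma_\alpha(dz)=(\alpha/\pi)^n e^{-\alpha|z|^2}\,\lambda(dz).
\]
The entire functions in $L^2(\gamma_\alpha)$ form the Segal--Bargmann (or Fock)
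space $\F_\alpha$. We denote its inner product by $(\cdot,\cdot)_\alpha$ and the
orthogonal projection onto it by $P_\alpha$. The associated $L^p$ scale consists
of the spaces $L^p_{hol}(\gamma_{\alpha p/2})$, with (quasi-)norms
\begin{equation}\label{eq norms}
\|b\|_{p,\alpha}=\Big(\int_{\C^n}|b|^p\,d\gamma_{\alpha p/2}\Big)^{1/p},
\qquad
\|b\|_{\infty,\alpha}=\sup_z|b(z)|e^{-\alpha|z|^2/2}.
\end{equation}
Gryc and Kemp \cite{GK1} used Lieb's theorem on Gaussian kernels \cite{Lieb90}
to prove that $P_\alpha$ has norm $C_p^n$ on $L^p(\gamma_{\alpha p/2})$, where
$C_p=2p^{-1/p}p'^{-1/p'}$ and $p'$ is the conjugate exponent. Writing
$\|\cdot\|^*_{p,\alpha}$ for the norm dual to that of
$L^p_{hol}(\gamma_{\alpha p/2})$, they deduced that
\begin{equation}\label{eq GK}
\|h\|_{p',\alpha}\le\|(\,\cdot\,,h)_\alpha\|^*_{p,\alpha}
\le C_p^n\|h\|_{p',\alpha},
\end{equation}
and they emphasized that the first inequality does not involve the dimension;
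see also \cite{GK2}.

This scale and its duality were developed by Janson, Peetre, and Rochberg
\cite{JPR} for the study of the \emph{Hankel forms}
$(f,g)\mapsto(fg,b)_\alpha$ on $\F_{\alpha/2}\times\F_{\alpha/2}$. Such a form
has the same singular values as the operator on $\F_{\alpha/2}$ given by
\begin{equation}\label{eq Hb}
H_bf(z)=\int_{\C^n}b\Big(\frac{z+\overline w}{2}\Big)f(w)\,\gamma_{\alpha/2}(dw).
\end{equation}
Let $\|T\|_{S^p}=(\Tr(T^*T)^{p/2})^{1/p}$, and let $\|T\|_{S^\infty}=\|T\|$ be
the operator norm. The Fock space analogue of Peller's theorem \cite{Peller}
states that $\|H_b\|_{S^p}$ and $\|b\|_{p,\alpha}$ are equivalent. It was proved
in \cite{JPR} for $p\ge1$ and by Wallst\'en \cite{Wallsten} for $p<1$. In
\cite{JPR} the two norms were found to be \emph{equal} for $p=2$ and for $p=4$.
The unexpected second identity was pursued in other spaces in \cite{Peetre,JUW}.
Interpolation between these exponents gives constants exponential in $n$,
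because $P_\alpha$ is not a contraction on $L^4$.

Our main theorem gives the sharp comparison for all exponents. We allow the
\emph{symbol} $b$ to be an entire function with values in the bounded operators
on a separable Hilbert space $\K$. In that case $H_b$ acts on
$\F_{\alpha/2}\otimes\K$, and $|b(z)|$ in \eqref{eq norms} is replaced by
$\|b(z)\|_{S^p}$. Norms are allowed to be infinite.

\begin{theorem}\label{thm main}
Let $n\ge1$, $\alpha>0$, and $0<p\le\infty$. Set $D_p=2/p^{2/p}$, with
$D_\infty=2$. Every scalar or operator-valued symbol $b$ on $\C^n$ satisfies
\begin{align}
\|b\|_{p,\alpha}\le\|H_b\|_{S^p}&\le D_p^n\,\|b\|_{p,\alpha}
&&\text{if } p\le2 \text{ or } p\ge4,\label{eq main 1}\\
D_p^n\,\|b\|_{p,\alpha}\le\|H_b\|_{S^p}&\le\|b\|_{p,\alpha}
&&\text{if } 2\le p\le4.\label{eq main 2}
\end{align}
The constant $1$ is attained at $b=1$. For every $n$ and $p$, the constant
$D_p^n$ is the best one valid for matrix symbols of all sizes.
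\end{theorem}

The number $D_p$ equals $1$ exactly at $p=2$ and $p=4$, so the two identities of
\cite{JPR} mark the places where the bounds cross. Moreover $C_p$ is the
geometric mean of $D_p$ and $D_{p'}$. The cases $p=1,\infty$ of the inequalities
are elementary. For scalar symbols we can add the following.

\begin{theorem}\label{thm scalar}
\textup{(a)} Let $0<p<\infty$ with $p\ne2,4$. A scalar symbol satisfies
$\|H_b\|_{S^p}=\|b\|_{p,\alpha}<\infty$ if and only if it is a multiple of a
reproducing kernel of $\F_\alpha$.

\textup{(b)} Let $K_{n,p}$ be the supremum of $\|H_b\|_{S^p}$ over scalar
symbols on $\C^n$ with $\|b\|_{p,\alpha}=1$. Then
\[
\Gamma(1+p/2)^{-2/p}\,D_p^n\le K_{n,p}\le D_p^n\qquad(4\le p<\infty),
\]
and $K_{n,\infty}^{1/n}\to2$ as $n\to\infty$.
\end{theorem}

The next result connects Hankel forms with the estimates of \cite{GK1}.

\begin{theorem}\label{thm dual}
Let $1\le p\le2$. If $h$ is a scalar symbol with $\|h\|_{p',\alpha}<\infty$, then
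\begin{equation}\label{eq dual}
\|H_h\|_{S^{p'}}\le\|(\,\cdot\,,h)_\alpha\|^*_{p,\alpha}
\le D_p^n\,\|H_h\|_{S^{p'}}.
\end{equation}
Every measurable $\varphi$ with $\|\varphi\|_{p',\alpha}<\infty$ satisfies the
sharp inequality
\begin{equation}\label{eq projection}
\|H_{P_\alpha\varphi}\|_{S^{p'}}\le C_p^n\,\|\varphi\|_{p',\alpha}.
\end{equation}
\end{theorem}

When $p'\ge4$, Theorem \ref{thm main} shows that \eqref{eq dual} and
\eqref{eq projection} strengthen the first inequality in \eqref{eq GK} and the
sharp bound for $P_\alpha$. By Theorem \ref{thm scalar}(b), for $p'>4$ the new
left-hand sides can be exponentially larger than the old ones.

Theorem \ref{thm main} also compares two entropies. Let
$\rho=\sum_j(\,\cdot\,,b_j)_\alpha b_j$ have trace $1$ on $\F_\alpha$. Its Husimi
function is $Q(z)=\sum_j|b_j(z)|^2e^{-\alpha|z|^2}$, and its Wehrl entropy is
$W(\rho)=-(\alpha/\pi)^n\int Q\log Q\,d\lambda$. A balanced beam splitter with
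vacuum at its second input acts by $b\mapsto b((z+w)/2)$, so the state at either
output is $\rho'=\sum_jH_{b_j}H_{b_j}^*$.

\begin{corollary}\label{cor entropy}
For every such $\rho$,
\[
W(\rho)-n\le-\Tr(\rho'\log\rho')\le W(\rho)-n\log(4/e).
\]
\end{corollary}

For a pure state, the deficit in Lieb's inequality $W(\rho)\ge n$ \cite{Lieb78}
is therefore at most the entanglement entropy produced by the beam splitter.

\begin{remark}\label{rem Gaussian}
The following computation is not used in the proofs. Take $n=1$, $\alpha=2$,
$b(z)=e^{\mu z^2}$ with $|\mu|<1$, and $\delta=\sqrt{1-|\mu|^2}$. By Mehler's
formula the singular values of $H_b$ form a geometric progression, and
\[
\frac{\|H_b\|_{S^p}^p}{\|b\|_{p,\alpha}^p}
=\frac{2^{p/2}\delta}{(1+\delta)^{p/2}-(1-\delta)^{p/2}}.
\]
Scalar Gaussians on $\C^n$ thus give norm ratios between $1$ and $D_p^{n/2}$. It
is natural to guess that these are the extreme values; we believe the guess goes
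back to \cite{JPR}. Theorem \ref{thm main} confirms it at one end. Theorem
\ref{thm scalar}(b) refutes it at the other, by an exponential factor, for each
$p>4$ and large $n$.
\end{remark}

\begin{remark}
We do not determine the exact second constant for scalar symbols. For $p<4$,
$p\ne2$, we only locate its exponential rate between $D_p^{1/2}$ and $D_p$; see
Remark \ref{rem scalar}.
\end{remark}

The proof of Theorem \ref{thm main} has two steps. First we deform the symbol
into the operator. The derivative of the $p$th power of the norm along this path
is a nonnegative combination of errors of the trapezoid rule for $s^{p/2-1}$, so
its sign changes at $p=2$ and $p=4$. Second we attach to $b$ an operator-valued
\emph{dual symbol}, for which the two norms exchange roles. Applying the first
step to the dual symbol gives the constant $D_p^n$. Operator-valued symbols are
therefore needed even for the scalar inequalities.

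Gaussian deformations of this general kind come from the work of Beckner
\cite{Beckner} and Janson \cite{Janson} on hypercontractivity. Related identities
for entire functions are due to Carlen \cite{Carlen}. Second derivatives of
Schatten norms were used for sharp inequalities in \cite{BCL}, and Qiu and Xiong
\cite{QX} recently proved the sharp Hausdorff--Young inequality for the Weyl
transform by a flow argument.

Sections \ref{sec kernels} and \ref{sec elementary} contain notation, elementary
bounds, and a reduction to polynomials. Section \ref{sec dual} derives Theorem
\ref{thm dual} and Corollary \ref{cor entropy} from the results of Section
\ref{sec proof}. The deformation is studied in Sections \ref{sec flow} and
\ref{sec first}, and the dual symbol in Sections \ref{sec dual symbol} and
\ref{sec second}. Theorem \ref{thm scalar} is proved in Section \ref{sec scalar}.

\subsection{Kernels and Gaussian Integrals}\label{sec kernels}

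A dilation of $\C^n$ reduces all statements to one value of $\alpha$. \emph{From
now on $\alpha=2$}, and we write $\|b\|_p=\|b\|_{p,2}$. Thus $H_b$ acts on
$\F_1\otimes\K$, and
\[
\|b\|_p^p=(p/\pi)^n\int_{\C^n}\|b(x)\|_{S^p}^p\,e^{-p|x|^2}\,\lambda(dx).
\]
We write $z\cdot w=\sum_\nu z_\nu w_\nu$, and use $\gamma_\beta$ also for the
density of that measure. For $\beta>0$ and a holomorphic polynomial $g$, the
reproducing formula gives
\begin{equation}\label{eq Gauss}
\int_{\C^n}g(x)\,e^{a\cdot\overline x+c\cdot x-\beta|x|^2}\,\lambda(dx)
=(\pi/\beta)^n\,g(a/\beta)\,e^{a\cdot c/\beta}\qquad(a,c\in\C^n).
\end{equation}

The monomials $\phi_j(z)=z^j/\sqrt{j!}$, $j\in\N^n$, form an orthonormal basis of
$\F_1$. A \emph{kernel} is a scalar or operator-valued entire function
\[
A(z,w)=\sum_{j,k}A_{jk}\,\phi_j(z)\phi_k(w),
\]
which we identify with the block matrix $(A_{jk})$ on $\F_1\otimes\K$. Its
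$S^p$-norm is the increasing limit of the $S^p$-norms of its finite sections. We
write $A^\Delta(x)=A(x,x)$. In this language $H_b$ is the kernel $b((z+w)/2)$,
which gives \eqref{eq Hb} a meaning for every symbol, and $H_b^\Delta=b$. Since
$(z+w)/2$ has law $\gamma_2$ under $\gamma_1\times\gamma_1$,
\begin{equation}\label{eq HS}
\|H_b\|_{S^2}=\|b\|_2.
\end{equation}
If $\|b\|_\infty<\infty$, the reproducing formula reads
$b((z+w)/2)=\int b(x)e^{(z+w)\cdot\overline x}\,\gamma_2(dx)$. Expanding the
exponential gives
\begin{equation}\label{eq entries}
(H_b)_{jk}=\int_{\C^n}b\,\overline{\phi_j\phi_k}\,d\gamma_2,
\end{equation}
which is the relation between $H_b$ and the Hankel form.

\subsection{Elementary Bounds and Approximation}\label{sec elementary}

The sub-mean-value property gives the standard estimate
\begin{equation}\label{eq pointwise}
\|f\|_\infty\le\|f\|_p\qquad(0<p<\infty)
\end{equation}
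for scalar entire $f$; see \cite{Carlen,Zhu}.

\begin{lemma}\label{lem infinity}
Every symbol satisfies $\|b\|_\infty\le\|H_b\|\le2^n\|b\|_\infty$.
\end{lemma}

\begin{proof}
The first inequality follows from $b(x)=\sum(H_b)_{jk}\phi_j(x)\phi_k(x)$ and
$\sum|\phi_j(x)|^2=e^{|x|^2}$. For the second, let $f,g$ be $\K$-valued
polynomials. By \eqref{eq entries},
\[
|\langle H_bf,g\rangle|
=\Big|\int\langle b(x)f(\overline x),g(x)\rangle\,\gamma_2(dx)\Big|
\le2^n\|b\|_\infty\int\|f(\overline x)\|\,\|g(x)\|\,\gamma_1(dx).
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

A \emph{matrix polynomial} is a holomorphic polynomial whose coefficients are
finite square matrices. For $0<r<1$ we write $b_r(x)=b(rx)$.

\begin{lemma}\label{lem approx}
Let $0<p<\infty$, and suppose that at least one of $\|b\|_p$ and $\|H_b\|_{S^p}$
is finite. There are matrix polynomials $b^\ell$ such that
$\|b^\ell\|_p\to\|b\|_p$ and $\|H_{b^\ell}\|_{S^p}\to\|H_b\|_{S^p}$ in
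$[0,\infty]$. If $b$ is scalar, they can be chosen scalar and converging to $b$
locally uniformly.
\end{lemma}

\begin{proof}
We make three successive approximations. First compress $b$ by finite rank
projections increasing to the identity of $\K$. Both norms increase to those of
$b$, so we may assume $\dim\K<\infty$. Then $\|b\|_\infty<\infty$, by
\eqref{eq pointwise} or Lemma \ref{lem infinity}.

Next, $\|b_r\|_p\to\|b\|_p$ as $r\uparrow1$, by a change of variables and monotone
convergence. Also $H_{b_r}=r^NH_br^N$, where $N\phi_j=|j|\phi_j$. Hence
$\|H_{b_r}\|_{S^p}\le\|H_b\|_{S^p}$, and convergence of the finite sections gives
$\|H_{b_r}\|_{S^p}\to\|H_b\|_{S^p}$.

Finally fix $r$, choose $s<1$ with $r<s^2$, and let $b^{(k)}$ be the homogeneous
part of $b$ of degree $k$. Since $\|b_s\|_2<\infty$, we have
$\|b^{(k)}\|_2\le Cs^{-k}$. The operator $H_{b^{(k)}}$ has rank $O((k+1)^n)$. So
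\eqref{eq HS} and \eqref{eq pointwise} give
\[
\|H_{b^{(k)}_r}\|_{S^p}\le C(k+1)^{n/p}(r/s)^k,\qquad
\|b^{(k)}(rx)\|\le C(r/s^2)^ke^{s^2|x|^2}.
\]
The Taylor polynomials of $b_r$ therefore converge to $b_r$ in both
(quasi-)norms.
\end{proof}

\subsection{The Dual Space and Entropy}\label{sec dual}

In this section we assume Theorem \ref{thm main} and the following proposition.
Both are proved in Section \ref{sec proof}.

\begin{proposition}\label{prop diagonal}
If $1\le p\le2$, then $\|A^\Delta\|_p\le\|A\|_{S^p}$ for every matrix polynomial
kernel $A$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm dual}]
For a scalar polynomial kernel $A$, Equation \eqref{eq entries} gives
\[
\Tr(H_h^*A)=(A^\Delta,h)_2.
\]
By Proposition \ref{prop diagonal}, the modulus of this number is at most
$\|(\,\cdot\,,h)_2\|^*_{p,2}\|A\|_{S^p}$. Duality of Schatten classes gives the
first inequality in \eqref{eq dual}. For the second, take $A=H_f$ with $f$ a
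polynomial. By \eqref{eq main 1},
\[
|(f,h)_2|\le\|H_f\|_{S^p}\|H_h\|_{S^{p'}}\le D_p^n\|f\|_p\|H_h\|_{S^{p'}},
\]
and polynomials are dense in $L^p_{hol}(\gamma_p)$.

Now let $h=P_2\varphi$. For polynomials $f$, H\"older's inequality for Lebesgue
measure gives $|(f,h)_2|=|(f,\varphi)_2|\le C_p^n\|f\|_p\|\varphi\|_{p'}$. So
\eqref{eq projection} follows from \eqref{eq dual}. Equality holds for
$\varphi(x)=e^{(2-p)|x|^2}$,since $P_2\varphi=(2/p)^n$ and $\|\varphi\|_{p'}=(p'/p)^{n/p'}$ (read as $1$ when
$p=1$).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor entropy}]
Apply \eqref{eq main 2} to the row $b=(b_1,b_2,\dots)$ with $p=2r$ and $1<r\le2$.
Here $H_bH_b^*=\rho'$. With $\mu=(2/\pi)^n\lambda$, we obtain
\[
\Big(\frac{4^{r-1}}{r}\Big)^n\int Q^r\,d\mu\le\Tr(\rho')^r\le r^n\int Q^r\,d\mu.
\]
Take logarithms, divide by $1-r$, and let $r\downarrow1$. Since $0\le Q\le1$ and
$\int Q\,d\mu=\Tr\rho'=1$, the two R\'enyi entropies converge in $[0,\infty]$ to
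$W(\rho)$ and $-\Tr(\rho'\log\rho')$.
\end{proof}

\section{The Norm of $H_b$}\label{sec proof}

We now prove Theorems \ref{thm main} and \ref{thm scalar}. The basic identity is
stated for $\Tr\Phi(M^*M)$ with a general function $\Phi$. It is linear in $\Phi$,
so it only has to be verified for integer powers, where the computation is
algebraic.

\subsection{Deforming the Symbol into the Operator}\label{sec flow}

Let $A$ be a polynomial kernel of degree $d$ with values in the $m\times m$
matrices. For $0\le t\le1$ and $x\in\C^n$, put $y=\sqrt{1-t}\,x$ and define three
kernels in $(z,w)$ by
\begin{equation}\label{eq MXY}
\begin{aligned}
M&=e^{-|x|^2}A(\sqrt t\,z+y,\sqrt t\,w+y),\\
X_\nu&=e^{-|x|^2}(\partial_{z_\nu}A)(\sqrt t\,z+y,\sqrt t\,w+y),\\
Y_\nu&=e^{-|x|^2}(\partial_{w_\nu}A)(\sqrt t\,z+y,\sqrt t\,w+y),
\qquad 1\le\nu\le n.
\end{aligned}
\end{equation}
We regard these as matrices on the finite-dimensional space $E$ of $\C^m$-valued
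polynomials of degree at most $d$. Their entries are $e^{-|x|^2}$ times
polynomials in $x$, $\sqrt t$, and $\sqrt{1-t}$.

Let $e_i$ and $e_j'$ be orthonormal eigenbases of $MM^*$ and $M^*M$, with
eigenvalues $\sigma_i$ and $\tau_j$. For a matrix $Z$, write
$Z^{ij}=\langle Ze_j',e_i\rangle$. Given a real function $\Phi\in C^1[0,\infty)$
with $\Phi(0)=0$, let
\[
\Phi[\sigma,\tau]=\int_0^1\Phi'(u\sigma+(1-u)\tau)\,du
\]
be its divided difference, and set
\begin{equation}\label{eq R}
R_\Phi(t,x)=\sum_{\nu,i,j}\Big(\Phi'(\tau_j)|X_\nu^{ij}|^2
+\Phi'(\sigma_i)|Y_\nu^{ij}|^2
-\tfrac12\Phi[\sigma_i,\tau_j]\,|X_\nu^{ij}+Y_\nu^{ij}|^2\Big).
\end{equation}
This sum does not depend on the choice of eigenbases.

\begin{proposition}\label{prop identity}
With this notation,
\begin{multline}\label{eq identity}
\int_{\C^n}\Tr\Phi\big(e^{-2|x|^2}A^*A\big)\,\lambda(dx)
-\int_{\C^n}\Tr\Phi\big(e^{-2|x|^2}A^\Delta(x)^*A^\Delta(x)\big)\,\lambda(dx)\\
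=\int_0^1\!\!\int_{\C^n}R_\Phi(t,x)\,\lambda(dx)\,dt.
\end{multline}
\end{proposition}

\begin{proof}
At $t=1$ we have $M=e^{-|x|^2}A$. At $t=0$, the only nonzero block of $M$ is
$e^{-|x|^2}A^\Delta(x)$. The left side of \eqref{eq identity} is therefore
$I(1)-I(0)$, where
\[
I(t)=\int_{\C^n}\Tr\Phi(M^*M)\,\lambda(dx).
\]

Suppose first that $\Phi(s)=s^k$ for an integer $k\ge1$. Treat $t$ and $y$ as
independent variables, and let $K$, $\widehat X_\nu$, $\widehat Y_\nu$ be the
matrices in \eqref{eq MXY} without the factor $e^{-|x|^2}$. Put
$G(t,y)=\Tr(K^*K)^k$, which is a polynomial in $y$ and $\overline y$. Then
\[
I(t)=\int_{\C^n}G(t,\sqrt{1-t}\,x)\,e^{-2k|x|^2}\,\lambda(dx).
\]
Up to a constant factor, this is the average of $G(t,\cdot)$ against a complex
Gaussian with variance $(1-t)/2k$ in each coordinate. The heat equation gives,
for $0<t<1$,
\begin{equation}\label{eq heat}
I'(t)=\int_{\C^n}\Big(\partial_tG
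-\frac1{2k}\sum_\nu\partial_{y_\nu}\partial_{\overline y_\nu}G\Big)
(t,\sqrt{1-t}\,x)\,e^{-2k|x|^2}\,\lambda(dx).
\end{equation}

Let $a_\nu$ be the matrix of $\partial/\partial z_\nu$ on $E$. Then
$N=\sum_\nu a_\nu^*a_\nu$ is the degree operator. Since $a_\nu$ has real entries
in the monomial basis, differentiating a kernel in $w_\nu$ multiplies its matrix
on the right by $a_\nu^*$. Thus
\begin{equation}\label{eq aK}
a_\nu K=\sqrt t\,\widehat X_\nu,\qquad Ka_\nu^*=\sqrt t\,\widehat Y_\nu,\qquad
\partial_tK=\frac1{2t}(NK+KN).
\end{equation}
By cyclicity of the trace,
\begin{align}
\partial_tG&=2k\operatorname{Re}\Tr\big[(K^*K)^{k-1}K^*\partial_tK\big]\notag\\
&=\frac kt\Big(\Tr\big[(K^*K)^{k-1}K^*NK\big]
+\Tr\big[(KK^*)^{k-1}KNK^*\big]\Big)\notag\\
&=k\sum_\nu\Big(\Tr\big[(K^*K)^{k-1}\widehat X_\nu^*\widehat X_\nu\big]
+\Tr\big[(KK^*)^{k-1}\widehat Y_\nu\widehat Y_\nu^*\big]\Big).\label{eq dt}
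\end{align}
The matrix $K$ is holomorphic in $y$, with
$\partial_{y_\nu}K=Z_\nu:=\widehat X_\nu+\widehat Y_\nu$. Hence
$\partial_{\overline y_\nu}G=k\Tr[Z_\nu^*K(K^*K)^{k-1}]$, and
\begin{equation}\label{eq Levi}
\partial_{y_\nu}\partial_{\overline y_\nu}G
=k\sum_{l=0}^{k-1}\Tr\big[Z_\nu^*(KK^*)^lZ_\nu(K^*K)^{k-1-l}\big].
\end{equation}
Each trace in \eqref{eq dt} and \eqref{eq Levi} has $2k$ factors. The weight
$e^{-2k|x|^2}$ in \eqref{eq heat} therefore turns
$K,\widehat X_\nu,\widehat Y_\nu$ into $M,X_\nu,Y_\nu$. For any matrix $Z$,
\begin{equation}\label{eq spectral}
\Tr\big[Z^*(MM^*)^lZ(M^*M)^{l'}\big]=\sum_{i,j}\sigma_i^l\tau_j^{l'}|Z^{ij}|^2.
\end{equation}
Since $\Phi'(s)=ks^{k-1}$ and
$\Phi[\sigma,\tau]=\sum_{l=0}^{k-1}\sigma^l\tau^{k-1-l}$, we conclude that
$I'(t)=\int R_\Phi\,d\lambda$. Integrating in $t$ proves \eqref{eq identity} for
powers, and hence for all polynomials vanishing at $0$.

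For general $\Phi$, note that all eigenvalues $\sigma_i,\tau_j$ lie in an interval
$[0,L]$ independent of $(t,x)$. With $c=\max_{[0,L]}|\Phi'|$,
\[
|\Tr\Phi(M^*M)|\le c\|M\|_{S^2}^2,\qquad
|R_\Phi|\le2c\sum_\nu\big(\|X_\nu\|_{S^2}^2+\|Y_\nu\|_{S^2}^2\big).
\]
Both bounds are integrable in $x$, uniformly in $t$. Approximating $\Phi'$
uniformly on $[0,L]$ by polynomials completes the proof.
\end{proof}

\subsection{The Dimension-Independent Inequalities}\label{sec first}

For a Hankel kernel $A=H_b$ we have $X_\nu=Y_\nu$, and so
\begin{equation}\label{eq trapezoid}
R_\Phi=\sum_{\nu,i,j}\Theta_\Phi(\sigma_i,\tau_j)\,|X_\nu^{ij}|^2,\qquad
\Theta_\Phi(\sigma,\tau)=\Phi'(\sigma)+\Phi'(\tau)-2\Phi[\sigma,\tau].
\end{equation}
The mean of a convex function over an interval is at most the mean of its
endpoint values. Hence $\Theta_\Phi\ge0$ if $\Phi'$ is convex, and
$\Theta_\Phi\le0$ if $\Phi'$ is concave.

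We apply this to
\begin{equation}\label{eq Phi}
\Phi_\epsilon(s)=(s+\epsilon)^{p/2}-\epsilon^{p/2},
\end{equation}
taking $\epsilon=0$ when $p\ge2$ and $\epsilon>0$ when $p<2$. For $\epsilon=0$,
the left side of \eqref{eq identity} equals
\begin{equation}\label{eq difference}
(\pi/p)^n\big(\|A\|_{S^p}^p-\|A^\Delta\|_p^p\big).
\end{equation}
For $p<2$ it tends to \eqref{eq difference} as $\epsilon\downarrow0$, by dominated
convergence and the bound $0\le\Phi_\epsilon(s)\le s^{p/2}$.

\begin{proposition}\label{prop first}
Every symbol satisfies $\|b\|_p\le\|H_b\|_{S^p}$ if $0<p\le2$ or $4\le p<\infty$,
and $\|H_b\|_{S^p}\le\|b\|_p$ if $2\le p\le4$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem approx} we may assume that $b$ is a matrix polynomial. The
function $\Phi_\epsilon'(s)=\frac p2(s+\epsilon)^{p/2-1}$ is convex in the first
range of exponents and concave in the second. Combine \eqref{eq identity},
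\eqref{eq trapezoid}, and \eqref{eq difference}.
\end{proof}

For $1\le p\le2$ the relation $X_\nu=Y_\nu$ can be dropped.

\begin{proof}[Proof of Proposition \ref{prop diagonal}]
Let $\Phi=\Phi_\epsilon$ with $\epsilon>0$. For complex numbers $X,Y$,
\[
|X+Y|^2\le\Big(\frac1{\Phi'(\tau)}+\frac1{\Phi'(\sigma)}\Big)
\big(\Phi'(\tau)|X|^2+\Phi'(\sigma)|Y|^2\big).
\]
If $(\sigma+\epsilon)/(\tau+\epsilon)=e^{2\theta}$, then
\[
\frac{\Phi[\sigma,\tau]}2\Big(\frac1{\Phi'(\tau)}+\frac1{\Phi'(\sigma)}\Big)
=\frac{\sinh\theta+\sinh((p-1)\theta)}{p\sinh\theta}\le1,
\]
because $0\le p-1\le1$. (At $\theta=0$ the value is $1$.) Every term of
\eqref{eq R} is thus nonnegative, and so is \eqref{eq difference}.
\end{proof}

\subsection{The Dual Symbol}\label{sec dual symbol}

In this section $b$ is a polynomial with values in the $m\times m$ matrices, and
$F(x)=b(x)e^{-|x|^2}$.

\begin{definition}
The \emph{dual symbol} $\widetilde b$ assigns to $x\in\C^n$ the operator on
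$\F_1\otimes\C^m$ with kernel
\[
\widetilde b(x)(z,w)=b\Big(\frac{z+w}2\Big)e^{x\cdot(z-w)}.
\]
As before, $\widetilde b_r(x)=\widetilde b(rx)$.
\end{definition}

The values of $\widetilde b$ are multiples of $H_b$, up to unitary factors.

\begin{lemma}\label{lem dual symbol norm}
For $0<p\le\infty$ and $0<r<1$,
$\|\widetilde b_r\|_p=(1-r^2)^{-n/p}\|H_b\|_{S^p}$.
\end{lemma}

\begin{proof}
The operators $U_xf(z)=e^{x\cdot z-|x|^2/2}f(z-\overline x)$ are unitary on
$\F_1$. Apply $U_x$ in $z$ and $U_{-x}$ in $w$ to the kernel $b((z+w)/2)$. The two
translations cancel, and the result is $e^{-|x|^2}\widetilde b(x)$. Thus
$\|\widetilde b(x)\|_{S^p}=e^{|x|^2}\|H_b\|_{S^p}$. In particular $\widetilde b$
is locally bounded with entire matrix entries, so it is a symbol. A Gaussian
integration gives the formula.
\end{proof}

The Hankel operator of $\widetilde b_r$, on the other hand, approximates
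multiplication by $2^nF$. For $\beta>0$, let $T_\beta$ be the integral operator on
$L^2(\C^n,\lambda)\otimes\C^m$ given by
\begin{equation}\label{eq T}
T_\beta\psi(\zeta)=\int_{\C^n}F\Big(\frac{\zeta+\zeta'}2\Big)
\gamma_\beta(\zeta-\zeta')\,\psi(\zeta')\,\lambda(d\zeta').
\end{equation}

\begin{lemma}\label{lem dual operator}
Let $0<r<1$ and $\beta=\frac{1+r}{4(1-r)}$. Then $H_{\widetilde b_r}$ and
$\big(\frac4{1+r}\big)^nT_\beta$ have the same singular values.
\end{lemma}

\begin{proof}
By definition, $H_{\widetilde b_r}$ is the matrix of the kernel
\begin{equation}\label{eq dual kernel}
b\Big(\frac{z+w}2\Big)\exp\Big(\frac r2(u+v)\cdot(z-w)\Big),
\end{equation}
with row variables $(z,u)$ and column variables $(w,v)$. The map
\[
\mathcal B\psi(z,u)=\pi^{-n/2}\int_{\C^n}
e^{z\cdot\overline\zeta+u\cdot\zeta-z\cdot u-|\zeta|^2/2}\,\psi(\zeta)\,\lambda(d\zeta)
\]
is the Segal--Bargmann transform of $L^2(\R^{2n})$ \cite{Bargmann}, written in the
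unitary coordinates $(z+u)/\sqrt2$ and $i(u-z)/\sqrt2$. It is therefore unitary
onto $\F_1\otimes\F_1$. Applying it in each variable of a Hilbert--Schmidt
integral kernel does not change the singular values.

Apply it to the integral kernel of $T_\beta$, using the variables $(z,u)$ for
$\zeta$ and $(w,v)$ for $\zeta'$. Substitute $\zeta=x+y$ and $\zeta'=x-y$, with
Jacobian $4^n$. The result is
\begin{multline*}
\Big(\frac{4\beta}{\pi^2}\Big)^ne^{-z\cdot u-w\cdot v}
\int b(x)\,e^{(z+w)\cdot\overline x+(u+v)\cdot x-2|x|^2}\,\lambda(dx)\\
\times\int e^{(z-w)\cdot\overline y+(u-v)\cdot y-(1+4\beta)|y|^2}\,\lambda(dy).
\end{multline*}
Evaluate both integrals by \eqref{eq Gauss}, and use
\[
\tfrac12(z+w)\cdot(u+v)-z\cdot u-w\cdot v=-\tfrac12(z-w)\cdot(u-v).
\]
This gives
\[
\Big(\frac{2\beta}{1+4\beta}\Big)^nb\Big(\frac{z+w}2\Big)
\exp\Big(\Big(\frac12-\frac1{1+4\beta}\Big)(v-u)\cdot(z-w)\Big).
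\]
Here $\frac{2\beta}{1+4\beta}=\frac{1+r}4$ and $\frac12-\frac1{1+4\beta}=\frac r2$.
After the unitary substitution $u\mapsto-u$, we have $(\frac{1+r}4)^n$ times
\eqref{eq dual kernel}.
\end{proof}

The next lemma is a standard limit theorem of Szeg\H o type. We give a proof that
covers all $p>0$.

\begin{lemma}\label{lem Szego}
For $0<p<\infty$,
\[
\lim_{\beta\to\infty}\beta^{-n}\|T_\beta\|_{S^p}^p
=(\pi p)^{-n}\int_{\C^n}\|F\|_{S^p}^p\,d\lambda=p^{-2n}\|b\|_p^p.
\]
\end{lemma}

\begin{proof}
Let $L=\sup\|F\|^2$. By Young's inequality, $\|T_\beta\|^2\le L$. Let $\mu_\beta$
be $\beta^{-n}$ times the counting measure of the nonzero eigenvalues of
$T_\beta^*T_\beta$. Let $\mu$ be the measure on $(0,L]$ obtained by integrating the
counting measure of the nonzero eigenvalues of $e^{-2|y|^2}F(x)^*F(x)$ against
$\pi^{-2n}\lambda(dx)\lambda(dy)$. Then, for every $q>0$,
\begin{equation}\label{eq mu}
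\int s^{q/2}\,\mu(ds)=(\pi q)^{-n}\int\|F\|_{S^q}^q\,d\lambda.
\end{equation}

For an integer $k\ge1$, the trace of $(T_\beta^*T_\beta)^k$ is an integral over
closed polygons with $2k$ vertices. Each edge contributes a factor $\gamma_\beta$,
and a factor $F$ or $F^*$ evaluated at its midpoint. Take as variables one midpoint
$x$ and $2k-1$ of the edges, and rescale the edges by $\sqrt\beta$. The integrand
is dominated by a constant times $\|F(x)\|$ times a Gaussian in the edges, and all
midpoints tend to $x$. Hence
\[
\beta^{-n}\Tr(T_\beta^*T_\beta)^k\longrightarrow
\gamma_1^{*2k}(0)\int\Tr(F^*F)^k\,d\lambda.
\]
The convolution power satisfies $\gamma_1^{*2k}(0)=(2\pi k)^{-n}$, so
$\int s^k\,d\mu_\beta\to\int s^k\,d\mu$. By the Weierstrass theorem, the finite
measures $s\,\mu_\beta(ds)$ converge weakly on $[0,L]$ to $s\,\mu(ds)$.

It remains to control the small eigenvalues. Let $\beta\ge1$, and consider the
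harmonic oscillator $\Lambda=1+|\zeta|^2-\beta^{-1}\nabla^2$ on $\R^{2n}$. Its
eigenvalues are $1+2\beta^{-1/2}(|j|+n)$, $j\in\N^{2n}$. Since $F$ is a Schwartz
function, for each integer $l\ge0$ the integral kernel of $\Lambda^lT_\beta$ is
bounded by $C_l\,\gamma_{\beta/2}(\zeta-\zeta')$, with $C_l$ independent of $\beta$.
Thus $\|\Lambda^lT_\beta\|\le C_l$. For $q>0$ and $lq>2n$ it follows that
\[
\int s^{q/2}\,d\mu_\beta=\beta^{-n}\|T_\beta\|_{S^q}^q
\le C_l^q\beta^{-n}\Tr\Lambda^{-lq}\le C.
\]
Choosing $q<p$, we get
$\int_{(0,\delta]}s^{p/2}\,d\mu_\beta\le C\delta^{(p-q)/2}$ uniformly in $\beta$.
With the weak convergence, this shows that
$\int s^{p/2}\,d\mu_\beta\to\int s^{p/2}\,d\mu$. Now use \eqref{eq mu}.
\end{proof}

\subsection{The Second Constant}\label{sec second}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $p<\infty$, and let $b$ be a matrix polynomial. In Lemma
\ref{lem dual operator} we have $(1-r^2)\beta\to1$ and $4/(1+r)\to2$ as
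$r\uparrow1$. Lemmas \ref{lem dual symbol norm}--\ref{lem Szego} therefore give
\begin{equation}\label{eq exchange}
(1-r^2)^{n/p}\|\widetilde b_r\|_p=\|H_b\|_{S^p},\qquad
\lim_{r\uparrow1}\,(1-r^2)^{n/p}\|H_{\widetilde b_r}\|_{S^p}=D_p^n\|b\|_p.
\end{equation}
Apply Proposition \ref{prop first} to $\widetilde b_r$ and let $r\uparrow1$. We
obtain $\|H_b\|_{S^p}\le D_p^n\|b\|_p$ for $p\le2$ and for $p\ge4$, and the reverse
inequality for $2\le p\le4$. Lemma \ref{lem approx} extends these inequalities to
all symbols. Together with Proposition \ref{prop first} and Lemma
\ref{lem infinity}, this proves \eqref{eq main 1} and \eqref{eq main 2}.

For $b=1$, the operator $H_b$ is a rank one projection and both norms equal $1$.
Let $c=\widetilde1$ be the dual symbol of this constant. By \eqref{eq exchange},
\begin{equation}\label{eq sharp}
\lim_{r\uparrow1}\frac{\|H_{c_r}\|_{S^p}}{\|c_r\|_p}=D_p^n.
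\end{equation}
This also holds for $p=\infty$. Indeed $\|c_r\|_\infty=1$, and $T_\beta$ is a
contraction converging weakly to multiplication by $e^{-|\zeta|^2}$, so that
$\|T_\beta\|\to1$. Compressing $c_r$ to finite matrices approximates both norms in
\eqref{eq sharp}. Hence $D_p^n$ is the best constant for matrix symbols.
\end{proof}

\begin{remark}\label{rem scalar}
The scalar symbol $g(x,x')=e^{2r\,x\cdot x'}$ on $\C^{2n}$ has
$\|g\|_p=(1-r^2)^{-n/p}$. After the substitution $w\mapsto-w$, its Hankel kernel is
\eqref{eq dual kernel} with $b=1$. By \eqref{eq sharp}, the ratio of its two norms
tends to $D_p^n$. So for every $p\ne2,4$, even among scalar symbols, exactly one of
the two norms controls the other uniformly in the dimension.
\end{remark}

\subsection{Scalar Symbols}\label{sec scalar}

\begin{proof}[Proof of Theorem \ref{thm scalar}\textup{(a)}]
The reproducing kernels are the functions $b(x)=e^{a\cdot x}$. For these, $H_b$ has
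rank one and both norms equal $e^{|a|^2/4}$.

Conversely, suppose that $b\ne0$ and that its two norms are finite and equal. Choose
scalar polynomials $b^\ell$ as in Lemma \ref{lem approx}. By \eqref{eq pointwise},
$|b^\ell(x)|\le Ce^{|x|^2}$ uniformly in $\ell$. Fix $0<t<1$ and $x\in\C^n$. By
\eqref{eq HS}, Cauchy's estimates, and dominated convergence, the matrices
$M,X_\nu$ formed from $H_{b^\ell}$ converge in $S^2$ to those formed from $H_b$.

Let $\Theta=|\Theta_{\Phi_0}|$ if $p>2$, and $\Theta=|\Theta_{\Phi_1}|$ if $p<2$,
with $\Phi_\epsilon$ as in \eqref{eq Phi}. Integration by parts gives
\[
\Theta_\Phi(\sigma,\tau)=\frac1{\tau-\sigma}\int_\sigma^\tau
(s-\sigma)(\tau-s)\,\Phi'''(s)\,ds\qquad(\sigma<\tau).
\]
Since $p\ne2,4$, the continuous function $\Theta$ is strictly positive off the
diagonal. For $p<2$, the formula also shows that $\Theta_{\Phi_\epsilon}\ge\Theta$
whenever $0<\epsilon\le1$. Proposition \ref{prop identity}, applied to
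$H_{b^\ell}$, now yields
\[
\int_0^1\!\!\int_{\C^n}\sum_{\nu,i,j}\Theta(\sigma_i,\tau_j)|X_\nu^{ij}|^2
\,\lambda(dx)\,dt
\le(\pi/p)^n\Big|\|H_{b^\ell}\|_{S^p}^p-\|b^\ell\|_p^p\Big|\longrightarrow0.
\]
The integrand depends continuously on $M,X_\nu\in S^2$, by \eqref{eq spectral} and
polynomial approximation of $\Theta$. By Fatou's lemma, for almost every $(t,x)$
the matrices formed from $H_b$ satisfy
\begin{equation}\label{eq vanishing}
X_\nu^{ij}=0\quad\text{whenever }\sigma_i\ne\tau_j.
\end{equation}

If $b(x)\ne0$, then $M$ converges in $S^2$ to a nonzero rank one operator as
$t\downarrow0$. We can therefore choose $(t,x)$, with $t>0$, so that
\eqref{eq vanishing} holds and the largest singular value $s$ of $M$ is simple. Let
$e,e'$ be the corresponding unit singular vectors, with $Me'=se$. By
\eqref{eq vanishing}, each $X_\nu e'$ is a multiple of $e$. As in \eqref{eq aK},
\[
\sqrt t\,X_\nu e'=\partial_{z_\nu}(Me')=s\,\partial_{z_\nu}e.
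\]
Hence $e(z)$ is a multiple of $\exp(a\cdot z)$ for some $a\in\C^n$.

The matrix $M$ is symmetric, so $M^*M=\overline{MM^*}$. Thus $e'(w)$ is a multiple of
$\exp(\overline a\cdot w)=\sum_k\phi_k(\overline a)\phi_k(w)$, and $Me'$ is a nonzero
multiple of the function
\[
z\longmapsto b\Big(\frac{\sqrt t}2(z+\overline a)+\sqrt{1-t}\,x\Big).
\]
Since $Me'=se$, it follows that $b$ is a multiple of the exponential of a linear
function.
\end{proof}

For part (b) we make the extremal operator-valued symbol scalar by pairing it with
Gaussian vectors. The convexity argument below is the easy half of the
noncommutative Khintchine inequality for a chaos of order two; compare \cite{HP}.

\begin{proof}[Proof of Theorem \ref{thm scalar}\textup{(b)}]
The upper bounds are part of Theorem \ref{thm main}. Fix $0<r<1$ and
$4\le p<\infty$, and let $q$ be either $p$ or $\infty$. Let $g$ be the compression of
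$c_r$ to polynomials of degree at most $d$. Its entries are
\[
g_{jk}(x)=\phi_j(rx)\,\phi_k(-rx),\qquad|j|,|k|\le d,
\]
so $g(x)$ has rank one. Let $\xi_j,\eta_k$ be independent standard complex Gaussian
variables, and consider the random scalar symbol
\[
b=\sum_{j,k}\xi_j\eta_k\,g_{jk}.
\]
Each value $b(x)$ is a product of two independent complex Gaussian variables, and
the product of their variances is $\|g(x)\|_{S^p}^2$. Hence
$\E\|b\|_p^p=\Gamma(1+p/2)^2\|g\|_p^p$. With \eqref{eq pointwise}, this gives
\begin{equation}\label{eq random symbol}
\E\|b\|_q^2\le\Gamma(1+p/2)^{4/p}\|g\|_p^2.
\end{equation}

Put $Z_j=\sum_k\eta_kH_{g_{jk}}$, so that $H_b=\sum_j\xi_jZ_j$. Let $V_k$ be the
$k$th block column of $H_g=(H_{g_{jk}})_{j,k}$. The block column with entries $Z_j$
is $\sum_k\eta_kV_k$. Jensen's inequality for the norm of $S^{q/2}$ gives
\[
\E_\xi\|H_b\|_{S^q}^2=\E_\xi\|H_b^*H_b\|_{S^{q/2}}
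\ge\Big\|\sum_jZ_j^*Z_j\Big\|_{S^{q/2}}=\Big\|\sum_k\eta_kV_k\Big\|_{S^q}^2.
\]
A second application, with the adjoint on the other side, gives
\[
\E\|H_b\|_{S^q}^2\ge\Big\|\sum_kV_kV_k^*\Big\|_{S^{q/2}}=\|H_g\|_{S^q}^2.
\]
Every realization of $b$ satisfies $\|H_b\|_{S^q}\le K_{n,q}\|b\|_q$. Using
\eqref{eq random symbol} and letting $d\to\infty$, we obtain
\begin{equation}\label{eq K lower}
K_{n,q}\ge\Gamma(1+p/2)^{-2/p}\,\frac{\|H_{c_r}\|_{S^q}}{\|c_r\|_p}.
\end{equation}
For $q=p$, the stated lower bound follows from \eqref{eq sharp}.

For $q=\infty$, Equation \eqref{eq dual kernel} shows that $H_{c_r}$ is the $n$th
tensor power of the corresponding operator in one dimension. Let $\kappa_r$ be the
norm of that operator; by \eqref{eq sharp}, $\kappa_r\to2$ as $r\uparrow1$. Then
\eqref{eq K lower} gives
\[
\liminf_{n\to\infty}K_{n,\infty}^{1/n}\ge(1-r^2)^{1/p}\kappa_r.
\]
Letting $p\to\infty$ and then $r\uparrow1$ completes the proof.
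\end{proof}

\end{document}
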